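\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dev}{\mathrm{D}}
\newcommand{\HD}{H^1_{\mathrm{Dir}}}
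\newcommand{\Gdir}{\Gamma_{\mathrm{Dir}}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\topic}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Viscoplasticity, damage and temperature: a short proof]
{A short existence proof for a coupled viscoplastic-damage model in thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of R.~Rossi's two existence theorems, for `entropic' and for `weak energy' solutions, for a system coupling viscoplasticity, damage and heat conduction. We truncate the system with a single parameter, solve the truncated system by Schauder's theorem, and control the approximations by one Gronwall inequality. Time is never discretized. The proof needs no safe load condition and no upper bound on the growth exponent of the conductivity. It also shows that the entropic solutions obtained satisfy the energy balances and the heat equation. The positive lower bound for the damage variable asserted in the original theorems requires a compatibility condition on the damage potential, and we work under the necessary and sufficient one.
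\end{abstract}
\maketitle

\section{\bf Introduction}
\noindent
A solid loaded beyond its elastic range may flow plastically, and it may lose stiffness through damage. Both processes release heat, which acts back on the body through thermal expansion and through the yield surface. Plasticity with damage is analyzed, for instance, in \cite{CL}, plasticity with heat conduction in \cite{BR,Ro18}, and damage with heat conduction in \cite{RR,LRTT}. See \cite{Wi,Ow} for recent work on thermoviscoelasticity and thermoplasticity. \textsc{R.~Rossi} \cite{Ro} coupled the three effects and proved two global existence theorems. The purpose of this paper is to prove both by a much shorter argument.

\subsection{The thermoviscoelastoplastic damage system}
The unknowns are the displacement $u$, the elastic and plastic strains $e$ and $p$, the damage variable $z$, and the temperature $\teta$. In $Q=\Omega\times(0,T)$ they obey
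\begin{subequations}\label{system}
\begin{align}
&E(u)=e+p,\qquad \rho\ddot u-\operatorname{div}\sigma=F,\qquad
\sigma=\bbD(z)\dot e+\bbC(z)(e-\teta\bbE),\label{stress}\\
&\partial\mathrm R(\dot z)+\dot z+\nu A\dot z+Az+W'(z)\ni-\tfrac12\bbC'(z)e:e+\teta,\label{damage}\\
&\partial_{\dot p}\mathrm H(z,\teta;\dot p)+\dot p\ni\sigma_\dev,\label{plastic}\\
&\dot\teta-\operatorname{div}(\kappa(\teta)\nabla\teta)=G+h,\label{heat}
\end{align}
\end{subequations}
where the heat produced by the mechanical processes is
\begin{equation}\label{def-h}
h=\bbD(z)\dot e:\dot e-\teta\,\bbC(z)\bbE:\dot e+\mathrm H(z,\teta;\dot p)+|\dot p|^2
+\mathrm R(\dot z)+|\dot z|^2+\tfrac{\nu}{|\Omega|}a(\dot z,\dot z)-\teta\dot z.
\end{equation}
Here $\rho>0$ and $\nu\ge0$ are constants, $E(u)$ is the symmetric gradient, and $\sigma_\dev$ is the trace-free part of $\sigma$. The operator $A$ is a fractional Laplacian with bilinear form $a$. We have $\mathrm R(\eta)=-\eta$ for $\eta\le0$ and $\mathrm R(\eta)=+\infty$ for $\eta>0$, while $\mathrm H(z,\teta;\cdot)$ is the support function of a convex set $K(z,\teta)$. The displacement equals $w$ on a part $\Gdir$ of $\partial\Omega$, a traction acts on the rest, and the heat flux $g$ enters through $\partial\Omega$. The conductivity grows like $\teta^\mu$ with $\mu>1$.

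\subsection{Analytical challenges and weak solution concepts}
There are two main difficulties.
\begin{itemize}
\item[\textbf{(1)}] The source $h$ is only integrable. The total energy controls $\teta$ only in $L^1(\Omega)$, and it does not control the power of the loads.
\item[\textbf{(2)}] For $\nu=0$ the rate $\dot z$ is only square integrable, so it is not an admissible test function in \eqref{damage}.
\end{itemize}
For $\nu=0$, \cite{Ro} therefore uses \emph{entropic solutions}. These replace \eqref{heat} by an entropy inequality, after \cite{Fe,FPR,RR}, and the flow rules by one-sided inequalities, after \cite{HK}, all supplemented by energy inequalities. For $\nu>0$ and a restricted range of $\mu$, it obtains \emph{weak energy solutions}, which solve the equations in the usual weak sense.

The proof in \cite{Ro}, the only one we know for this system, discretizes time. It adds higher-power terms in $e$ and $p$, solves a truncated version of each step by pseudomonotone operator theory, and removes the truncation before the time step is sent to zero. Compactness of the temperature comes from a discrete entropy inequality, a variation estimate for $\log\teta$, and a Helly-type theorem proved with Young measures. Many of these steps are quoted from \cite{RR,Ro18}.

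\subsection{Our results}
\textbf{Theorems \ref{thm1} and \ref{thm2}} recover and extend \cite[Thms.~2.5, 2.6]{Ro}. As printed, those statements fail already at $t=0$ for some potentials $W$. We prove them for every $W$ for which they are true, see Remark \ref{rmk:P}. The apparatus described above is replaced by three observations.
\begin{itemize}
\item[-] Once the constitutive laws are solved for $\sigma$ and the coefficients are frozen and truncated, each of the three subproblems is a Lipschitz evolution equation of the same type. One classical lemma gives existence, bounds and \emph{strong} continuity for all of them.
\item[-] The work of the loads grows at most linearly in $\|\teta\|_{L^2(Q)}$. Hence the energy and temperature estimates close together in one Gronwall inequality, without a safe load condition. This estimate also bounds the heat flux, so the Aubin--Lions lemma applies to $\teta$ itself for every $\mu>1$.
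\item[-] For $\nu=0$, difference quotients of $z$ are admissible test functions, and $\int_0^T|\dot z|\dd t\le1$ pointwise in $\Omega$. This yields strong convergence of the damage rates, so one limit passage serves both theorems.
\end{itemize}

Several ingredients are borrowed. Truncation and fixed point methods are common in thermomechanics \cite{BlG,BO,CO}, and \cite{PP} combines a fixed point argument with differential equations in Banach spaces. The projection form of \eqref{plastic} is classical and appears in \cite{Ro18}. The test function $\teta^{\alpha-1}$ and the comparison argument for $\teta$ come from \cite{FPR,RR}, and the interpolation bound for the flux is of the type introduced in \cite{BoG}. The use of a singular $W$ comes from \cite{CL}. The regularization $\nu A\dot z$ is that of \cite{Ro}, and deducing strong convergence from an energy balance follows \cite{Ro,LRTT}. Weak solutions for all $\mu>1$ were obtained for an adhesive contact model in \cite{BCR}, and an energy identity for unilateral gradient flows with $L^2$ forcing is proved in \cite{KN}.

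Apart from standard facts on Sobolev spaces, measure theory and convexity, we use three theorems without proof: Schauder's fixed point theorem, Lions' theorem on monotone evolution equations, and the Aubin--Lions--Simon lemma.

\step{Plan of the paper.}
Section \ref{s:2} contains the assumptions and the statements. The truncated system is solved in Section \ref{s:3} and estimated in Section \ref{s:4}. In Section \ref{s:5} we pass to the limit.

\begin{notation}[General notation]
Function spaces are over $\Omega$ unless stated otherwise, and their target spaces are omitted. For a Banach space $X$ we abbreviate $L^q(0,T;X)$ to $L^q(X)$, and likewise for Sobolev spaces in time. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(v,v')=\int_\Omega v\cdot v'$. Further, $Q_t=\Omega\times(0,t)$, $\Sigma_t=\partial\Omega\times(0,t)$ and $\Sigma=\Sigma_T$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. The positive constants $c,C$ may change from line to line.
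\end{notation}

\section{\bf Setup and main results}\label{s:2}

\subsection{Setup}\label{ss:setup}
The following assumptions hold throughout.

\topic{The reference configuration.}
$\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, and $\Gdir\subset\partial\Omega$ is relatively open and nonempty. Korn's inequality $\|v\|_{H^1}\le C\|E(v)\|_2$ holds on $\HD=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gdir\}$.

\topic{The fractional Laplacian.}
Fix $s\in(\frac d2,2)$. For $z,\zeta\in H^s$ let
\[
\langle Az,\zeta\rangle=a(z,\zeta)=\iint_{\Omega\times\Omega}
\frac{(\nabla z(x)-\nabla z(y))\cdot(\nabla\zeta(x)-\nabla\zeta(y))}{|x-y|^{d+2(s-1)}}\dd x\dd y,
\qquad a(z):=a(z,z).
\]
The inner product of $H^s$ is $(\cdot,\cdot)+a(\cdot,\cdot)$. We have $H^s\subset C^{0,s-d/2}(\overline\Omega)$, so $H^s\subset C^0(\overline\Omega)$ compactly and $L^1\subset(H^s)^*$. We set $H^s_-=\{\zeta\in H^s:\zeta\le0\}$.

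\topic{The material tensors.}
$\bbC(x,z)$ and $\bbD(x,z)$ are linear maps on symmetric matrices. They are continuous on $\overline\Omega\times[0,1]$ and uniformly positive definite, with $\bbD\xi:\xi\ge c_\bbD|\xi|^2$. The elasticity tensor $\bbC$ is symmetric and continuously differentiable in $z$, with $\bbC'$ bounded. The field $\bbE$ of symmetric matrices is in $L^\infty$.

\topic{The plastic dissipation potential.}
The sets $K(x,z,\teta)$ are compact convex sets of trace-free symmetric matrices, which contain $0$ and lie in a fixed ball. They are measurable in $x$ and Hausdorff continuous in $(z,\teta)\in[0,1]\times(0,\infty)$. We set $\mathrm H(z,\teta;\xi)=\max_{\pi\in K(x,z,\teta)}\pi:\xi$.

\topic{The heat conductivity.}
$\kappa$ is continuous on $(0,\infty)$, and $c_0(1+\teta^\mu)\le\kappa(\teta)\le c_1(1+\teta^\mu)$ for some $c_0,c_1>0$ and $\mu>1$. We denote a primitive of $\kappa$ by $\hat\kappa$.

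\topic{The damage potential.}
$W\in C^1((0,1])$ satisfies $W(z)\to W(0):=+\infty$ as $z\downarrow0$, and
\begin{equation}\label{P}\tag{P}
z\in H^s,\quad 0\le z\le1,\quad W(z)\in L^1\qquad\Longrightarrow\qquad\min_{\overline\Omega}z>0.
\end{equation}

\topic{External data.}
The sources $G\in L^1(Q)$ and $g\in L^1(\Sigma)$ are nonnegative. The body force and the traction form a total load $\calL\in L^2((\HD)^*)$, and $w\in H^1(H^1)\cap H^2(L^2)$. We write $(u,e,p)\in\mathcal A(w(t))$ if $u-w(t)\in\HD$ and $E(u)=e+p$, with $e,p\in L^2$ symmetric and $p$ trace-free.

\topic{Cauchy data.}
$(u_0,e_0,p_0)\in\mathcal A(w(0))$ and $\dot u_0\in L^2$. The datum $z_0\in H^s$ satisfies $0\le z_0\le1$ and $W(z_0)\in L^1$. Finally, $\teta_0\in L^1$ and $\teta_0\ge\teta_*>0$. We put
\[
C_*=\frac{\max|\bbC|^2\,\|\bbE\|_\infty^2}{2c_\bbD},\qquad
\bar\teta=\Big(C_*T+\frac1{\teta_*}\Big)^{-1}.
\]

Except for \eqref{P}, all these assumptions follow from those of \cite{Ro}, where the symmetry of $\bbC$ is tacit.

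\begin{remark}[Condition \eqref{P} is necessary]\label{rmk:P}
Both theorems of \cite{Ro} assert that every $z_0$ as above starts a solution with $z\ge\zeta_*>0$ in $Q$. At $t=0$ this assertion is exactly \eqref{P}. So assuming \eqref{P} loses no case in which those theorems hold.

A sufficient condition is $W(z)\ge cz^{-2d/(2s-d)}$ near $0$. Indeed, if $z(x_0)=0$, then $z(x)\le C|x-x_0|^{s-d/2}$, and $W(z)\ge c|x-x_0|^{-d}$ is not integrable near $x_0$.

The hypothesis made in \cite{Ro} is $z^{2d}W(z)\to+\infty$. It is used together with the embedding $H^s\subset C^{0,1/2}(\overline\Omega)$, which requires $s\ge\frac{d+1}2$, and in that range it does imply \eqref{P}. For smaller $s$ it does not. Take $s-\frac d2<\gamma<\frac12$, $2d<q<d/\gamma$ and $W(z)=z^{-q}$. Then $z_0=c|x-x_0|^\gamma$, with $x_0\in\Omega$, is an admissible datum that vanishes at $x_0$.
\end{remark}

\subsection{Energetics and weak energy solutions}
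Both solution concepts include the mechanical conditions
\begin{equation}\label{mech}
\begin{gathered}
u\in H^1(H^1)\cap W^{1,\infty}(L^2),\qquad \ddot u\in L^2((\HD)^*),\qquad e,p\in H^1(L^2),\\
(u,\dot u,e,p)(0)=(u_0,\dot u_0,e_0,p_0),\qquad (u,e,p)(t)\in\mathcal A(w(t))\ \text{ for all }t,\\
\rho\langle\ddot u,v\rangle+(\sigma,E(v))=\langle\calL,v\rangle\quad\text{for all }v\in\HD,\text{ a.e.\ in }(0,T),
\end{gathered}
\end{equation}
with $\sigma$ from \eqref{stress}, and the requirements
\begin{gather}
z\in L^\infty(H^s)\cap H^1(L^2),\qquad z(0)=z_0,\qquad 0\le z\le1,\qquad\dot z\le0,\label{reg-z}\\
\teta\in L^2(H^1)\cap L^\infty(L^1),\qquad \operatorname*{ess\,inf}_Q\teta>0.\label{reg-t}
\end{gather}
Then $\dot u\in C^0([0,T];L^2)$, and $z$ is weakly continuous in $H^s$, hence continuous on $\overline Q$.

Since $\mathrm R$ is linear on its domain, we absorb it into the driving force
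\begin{equation}\label{def-b}
b=1+\teta-W'(z)-\tfrac12\bbC'(z)e:e.
\end{equation}
For $z\in H^1(H^s)$, the inclusion \eqref{damage} in $(H^s)^*$ then means that, a.e.\ in $(0,T)$,
\begin{subequations}\label{KKT}
\begin{gather}
(\dot z,\zeta)+\nu a(\dot z,\zeta)+a(z,\zeta)\ge(b,\zeta)\quad\text{for all }\zeta\in H^s_-,\label{KKT1}\\
\dot z\in H^s_-,\quad\text{and equality holds in \eqref{KKT1} for }\zeta=\dot z.\label{KKT2}
\end{gather}
\end{subequations}

\begin{definition}
Let $\nu>0$. A \emph{weak energy solution} is a quintuple $(u,e,z,p,\teta)$ that satisfies \eqref{mech}--\eqref{reg-t}, the flow rule \eqref{plastic} a.e.\ in $Q$, and \eqref{KKT} with $z\in H^1(H^s)$. Moreover $\teta\in W^{1,1}((W^{1,\infty})^*)$, $\teta(0)=\teta_0$, $\kappa(\teta)\nabla\teta\in L^1(Q)$, and for all $\varphi\in W^{1,\infty}$
\begin{equation}\label{weak-heat}
\langle\dot\teta,\varphi\rangle+(\kappa(\teta)\nabla\teta,\nabla\varphi)=(G+h,\varphi)+\int_{\partial\Omega}g\varphi\qquad\text{a.e.\ in }(0,T).
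\end{equation}
\end{definition}

This is \cite[Def.~2.1]{Ro} with two misprints corrected: it is $u-w$ that vanishes on $\Gdir$, and the term $-\teta\dot z$ of the heat equation belongs in its weak form.

The mechanical energy $\calM$ and the work $\calP$ of the loads are
\begin{gather*}
\calM=\tfrac\rho2\|\dot u\|_2^2+\tfrac12(\bbC(z)e,e)+\calG(z),\qquad\text{where }\ \calG(z)=\tfrac12a(z)+\int_\Omega W(z),\\
\calP(t)=\int_0^t\big(\langle\calL,\dot u-\dot w\rangle+(\sigma,E(\dot w))-\rho(\dot u,\ddot w)\big)\dd\tau+\rho\big[(\dot u,\dot w)\big]_0^t.
\end{gather*}
The mechanical and total energy balances read
\begin{align}
\calM(t)+\int_{Q_t}h&=\calM(0)+\calP(t),\label{bal-m}\\
\calM(t)+\int_\Omega\teta(t)&=\calM(0)+\int_\Omega\teta_0+\calP(t)+\int_{Q_t}G+\int_{\Sigma_t}g.\label{bal-t}
\end{align}
The next lemma reduces \eqref{bal-m} to an identity for the damage variable.

\begin{lemma}\label{l:energy}
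Let \eqref{mech}, \eqref{reg-z} and \eqref{plastic} hold with a positive $\teta\in L^2(Q)$. Assume $\min_{\overline Q}z>0$, and $z\in H^1(H^s)$ if $\nu>0$. Then $b\dot z\in L^1(Q)$, and for all $t$
\begin{equation}\label{defect}
\calM(t)-\calM(0)+\int_{Q_t}h-\calP(t)=\Delta(t):=
\int_{Q_t}\big(|\dot z|^2-b\dot z\big)+\nu\int_0^ta(\dot z)+\tfrac12a(z(t))-\tfrac12a(z_0).
\end{equation}
In particular, if $\nu>0$ then \eqref{KKT} implies \eqref{bal-m}.
\end{lemma}

\begin{proof}
By homogeneity of $\mathrm H$, the flow rule \eqref{plastic} gives
\begin{equation}\label{pl-work}
\mathrm H(z,\teta;\dot p)+|\dot p|^2=\sigma:\dot p.
\end{equation}
Testing the momentum balance by $\dot u-\dot w$, we obtain
\[
\tfrac\rho2\big[\|\dot u\|_2^2\big]_0^t+\int_{Q_t}\big(\sigma:\dot e+\mathrm H(z,\teta;\dot p)+|\dot p|^2\big)=\calP(t).
\]
Since $e\in H^1(L^2)$ and $z$ decreases within $[0,1]$, we have
\begin{equation}\label{maximal}
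\sup_{t}|e(\cdot,t)|\le|e_0|+\int_0^T|\dot e|\dd t\in L^2(\Omega),\qquad
\int_0^T|\dot z|\dd t\le1\quad\text{a.e.\ in }\Omega.
\end{equation}
Hence $|e|^2\dot z\in L^1(Q)$. We may therefore apply the chain rule in time for a.a.\ $x$ and integrate over $\Omega$:
\[
\Big[\tfrac12(\bbC(z)e,e)+\int_\Omega W(z)\Big]_0^t=\int_{Q_t}\big(\bbC(z)e:\dot e+(1+\teta-b)\dot z\big).
\]
The sum of the two identities is \eqref{defect}. Finally, the time integral of \eqref{KKT2} is $\Delta=0$.
\end{proof}

\subsection{Entropic solutions}
The following is \cite[Def.~2.3]{Ro}.

\begin{definition}
Let $\nu=0$. An \emph{entropic solution} is a quintuple $(u,e,z,p,\teta)$ that satisfies \eqref{mech}--\eqref{reg-t} and
\begin{itemize}
\item[-] the one-sided inequality \eqref{KKT1};
\item[-] $\int_\Omega\mathrm H(z,\teta;\xi)\ge(\sigma_\dev-\dot p,\xi)$ for all trace-free symmetric $\xi\in L^2$, a.e.\ in $(0,T)$;
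\item[-] the inequality $\le$ in \eqref{bal-m} for all $t$, and in \eqref{bal-t} for a.a.\ $t$;
\item[-] for a.a.\ $t$, for a.a.\ $t'<t$ and for $t'=0$ (with $\teta(0)=\teta_0$), the entropy inequality
\begin{multline}\label{entropy}
\big[(\log\teta,\varphi)\big]_{t'}^t+\int_{t'}^t\!\int_\Omega\big(\kappa(\teta)\nabla\log\teta\cdot\nabla\varphi-\dot\varphi\log\teta\big)\\
\ge\int_{t'}^t\!\int_\Omega\Big(\kappa(\teta)|\nabla\log\teta|^2+\frac{G+h}{\teta}\Big)\varphi+\int_{t'}^t\!\int_{\partial\Omega}\frac{g\varphi}\teta
\end{multline}
for all nonnegative $\varphi\in L^\infty(W^{1,\infty})\cap H^1(L^{6/5})$.
\end{itemize}
\end{definition}

\subsection{Existence results}

\begin{theorem}\label{thm1}
Let $\nu=0$. Under the assumptions of Section \ref{ss:setup} there is an entropic solution with the following properties.
\begin{enumerate}
\item There is $\zeta_*>0$ such that $\zeta_*\le z\le1$ on $\overline Q$.
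\item $\teta\ge\bar\teta$ a.e.\ in $Q$.
\item $\log\teta\in L^\infty(L^q)$ for all $q<\infty$, and $\kappa(\teta)\nabla\log\teta\in L^{1+\alpha/\mu}(Q)\cap L^1(L^\ell)$ for all $\alpha\in[0,1)$ and $\ell\in[1,\frac d{d-1})$. Inequality \eqref{entropy} holds for all
\begin{equation}\label{tests}
0\le\varphi\in L^\infty(W^{1,d+\epsilon})\cap H^1(L^{6/5}),\qquad\epsilon>0.
\end{equation}
\item For some $\delta\in(0,\frac13)$, both $\hat\kappa(\teta)$ and $\kappa(\teta)\nabla\teta$ are in $L^{1+\delta}(Q)$. Moreover $\teta\in W^{1,1}((W^{1,1+1/\delta})^*)$, $\teta(0)=\teta_0$, and \eqref{weak-heat} holds for all $\varphi\in W^{1,1+1/\delta}$.
\item The flow rule \eqref{plastic} holds a.e.\ in $Q$. The balance \eqref{bal-m} holds for all $t$, and \eqref{bal-t} for a.a.\ $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\nu>0$. Under the assumptions of Section \ref{ss:setup} there is a weak energy solution with properties \textup{(1)--(5)} above.
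\end{theorem}

Theorem \ref{thm1} with items (1)--(3) is \cite[Thm.~2.5]{Ro}; items (4) and (5) are additional. Theorem \ref{thm2} contains \cite[Thm.~2.6]{Ro}, which requires $\mu<2$ if $d=2$ and $\mu<\frac53$ if $d=3$.

\section{\bf Truncation of the thermoviscoelastoplastic damage system}\label{s:3}

\subsection{The truncated system}
Fix an integer $n>\teta_*\vee(\min z_0)^{-1}$. Set $\nu_n=\nu$ if $\nu>0$, and $\nu_n=1/n$ if $\nu=0$.

\begin{problem}\label{prob}
Find $(u,e,z,p,\teta)$ with the following properties. Put
\begin{equation}\label{trunc}
Z=z\vee\tfrac1n,\qquad\Theta=\bar\teta\vee(\teta\wedge n).
\end{equation}
In $\sigma$, $\mathrm H$, $b$ and $h$ replace the undifferentiated $z,\teta$ by $Z,\Theta$, and everywhere replace $\nu$ by $\nu_n$. Then
\begin{itemize}
\item[(a)] $(u,e,p)$ satisfies \eqref{mech} and \eqref{plastic};
\item[(b)] $z\in H^1(H^s)$ satisfies $z(0)=z_0$ and \eqref{KKT};
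\item[(c)] $\teta\in L^2(H^1)\cap H^1((H^1)^*)$ satisfies $\teta(0)=\teta_0\wedge n$ and, for all $\varphi\in H^1$,
\begin{equation}\label{heat-n}
\langle\dot\teta,\varphi\rangle+(\kappa(\Theta)\nabla\teta,\nabla\varphi)=((G+h)\wedge n,\varphi)+\int_{\partial\Omega}(g\wedge n)\varphi.
\end{equation}
\end{itemize}
\end{problem}

By Young's inequality and $\dot z\le0$,
\begin{equation}\label{h-low}
h\ge|\dot z|^2+\tfrac{\nu_n}{|\Omega|}a(\dot z)-C_*\Theta^2.
\end{equation}
We truncate $G+h$ as a whole, and only from above. This keeps the lower bound $-C_*\Theta^2$ and creates no energy.

\begin{proposition}\label{p:exist}
Problem \ref{prob} has a solution, and every solution satisfies $\teta\ge\bar\teta$. Hence $\Theta=\teta\wedge n$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:exist}}
Let $V\subset H\subset V^*$ be a triple of separable Hilbert spaces, possibly with $V=H$. On $\calW=L^2(V)\cap H^1(V^*)\subset C^0([0,T];H)$ set
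\[
|y|_t=\|y\|_{L^2(0,t;V)}+\|\dot y\|_{L^2(0,t;V^*)}+\max_{[0,t]}\|y\|_H.
\]

\begin{lemma}\label{l:abstract}
Let $B:(0,T)\times V\to V^*$ be measurable in $t$ and $\Lambda$-Lipschitz in $y$, with $B(\cdot,0)\in L^2(V^*)$ and
\begin{equation}\label{garding}
\langle B(t,y)-B(t,y'),y-y'\rangle\ge c\|y-y'\|_V^2-\Lambda\|y-y'\|_H^2.
\end{equation}
For $y_0\in H$, the problem $\dot y+B(t,y)=0$, $y(0)=y_0$, has a unique solution $y\in\calW$, and
\begin{equation}\label{abs-bound}
|y|_t\le C\big(\|y_0\|_H+\|B(\cdot,0)\|_{L^2(0,t;V^*)}\big),\qquad C=C(c,\Lambda,T).
\end{equation}
If operators $B_k$ satisfy the same assumptions with the same constants, and $B_k(\cdot,y)\to B(\cdot,y)$ in $L^2(V^*)$ for this solution $y$, then their solutions converge to $y$ in $\calW$.
\end{lemma}

\begin{proof}
When the last term of \eqref{garding} is absent, existence is a special case of Lions' theorem \cite[Prop.~III.4.1]{Sh}. The substitution $y=\mathrm e^{\Lambda t}\tilde y$ reduces the problem to that case. Now let $\hat y\in\calW$ be arbitrary. Test the equation satisfied by $y-\hat y$ with $y-\hat y$. Gronwall's lemma, followed by the Lipschitz bound for the time derivative, gives
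\[
|y-\hat y|_t\le C\big(\|y_0-\hat y(0)\|_H+\|\partial_t\hat y+B(\cdot,\hat y)\|_{L^2(0,t;V^*)}\big).
\]
This yields uniqueness and, for $\hat y=0$, the bound \eqref{abs-bound}. Applied to $B_k$ with $\hat y=y$, it yields the convergence.
\end{proof}

We now solve (a), (b), (c) in this order for a \emph{given} pair $(Z,\Theta)$.

\step{Step 1: The viscoplastic subsystem.}

\begin{lemma}\label{l:vp}
Let $Z,\Theta\in L^2(Q)$ with $0\le Z\le1$ and $\Theta\ge\bar\teta$. Then \textup{(a)} has a unique solution, and with $C$ independent of $Z,\Theta,t$
\begin{equation}\label{vp-bound}
\|e\|_{H^1(0,t;L^2)}+|\calP(t)|\le C\big(1+\|\Theta\|_{L^2(Q_t)}\big).
\end{equation}
If such pairs $(Z_k,\Theta_k)$ converge to $(Z,\Theta)$ in $L^2(Q)$, then
\begin{equation}\label{vp-conv}
u_k\to u\text{ in }H^1(H^1)\cap C^1([0,T];L^2),\quad
(e_k,p_k)\to(e,p)\text{ in }H^1(L^2),\quad\sigma_k\to\sigma\text{ in }L^2(Q).
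\end{equation}
If the $Z_k$ also have a common positive lower bound, then $b_k\to b$ in $L^2(L^1)$.
\end{lemma}

\begin{proof}
Let $P_K$ be the projection onto $K=K(x,Z,\Theta)$. By convex duality, \eqref{plastic} is equivalent to
\[
\dot p=N(\sigma):=\sigma_\dev-P_K\sigma_\dev.
\]
The map $N$ is monotone and $1$-Lipschitz, and $N(0)=0$. Thus $\bbD^{-1}+N$ is Lipschitz and strongly monotone, with constants independent of $(x,Z,\Theta)$. So is its inverse $S$, and $S(0)=0$. The projection, hence $N$, is measurable in $x$ and continuous in $(Z,\Theta)$. The map $S$ inherits both properties, since it is obtained by iterating a uniform contraction.

Put $v=\dot u-\dot w$. Inserting $\dot e=E(\dot u)-N(\sigma)$ into the stress law, we see that (a) is equivalent to the Cauchy problem for
\begin{equation}\label{vp-system}
\begin{gathered}
\rho\langle\dot v+\ddot w,\cdot\rangle+(\sigma,E(\cdot))=\calL,\qquad\dot e=E(v+\dot w)-N(\sigma),\\
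\text{where}\quad\sigma=S\big(E(v+\dot w)+\bbD^{-1}\bbC(e-\Theta\bbE)\big).
\end{gathered}
\end{equation}
One recovers $u$ and $p$ by integrating $v+\dot w$ and $N(\sigma)$ in time.

System \eqref{vp-system} has the form $\dot y+B(t,y)=0$ for $y=(v,e)$, with $V=\HD\times L^2$ and $H=L^2\times L^2$. The differences $\tilde v,\tilde e,\tilde\sigma$ between two states satisfy, pointwise,
\[
|\tilde\sigma|\le C(|E(\tilde v)|+|\tilde e|),\qquad\tilde\sigma:E(\tilde v)\ge c|E(\tilde v)|^2-C|\tilde e|^2.
\]
So $B$ is Lipschitz, and \eqref{garding} follows from Korn's and Young's inequalities. Lemma \ref{l:abstract} gives a unique solution, with $|y|_t+\|\sigma\|_{L^2(Q_t)}\le C(1+\|\Theta\|_{L^2(Q_t)})$. As $\calP$ is affine in $(\dot u,\sigma)$, this proves \eqref{vp-bound}.

Keep $(v,e)$ fixed and compute $\sigma$ and $N(\sigma)$ with $(Z_k,\Theta_k)$. They converge in measure and are bounded by $C(|E(\dot u)|+|e|+\Theta_k)$, so they converge in $L^2(Q)$. Hence $B_k(\cdot,y)\to B(\cdot,y)$ in $L^2(V^*)$. Lemma \ref{l:abstract} and the Lipschitz bound on $S$ give \eqref{vp-conv}. Finally, $\bbC'(Z_k)e_k:e_k$ converges in $L^1(Q)$ and is bounded in $L^\infty(L^1)$, so it converges in $L^2(L^1)$. The other terms of $b_k$ converge in $L^2(Q)$.
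\end{proof}

\step{Step 2: The damage flow rule.}
For $\ell\in(H^s)^*$ let $\Pi(\ell)$ be the minimizer of $\frac12\|\zeta\|_2^2+\frac{\nu_n}2a(\zeta)-\langle\ell,\zeta\rangle$ on the cone $H^s_-$. It is a Riesz map followed by a projection, for an equivalent inner product on $H^s$. So $\Pi:(H^s)^*\to H^s$ is Lipschitz, and $\Pi(0)=0$. Conditions \eqref{KKT} say precisely that
\[
\dot z=\Pi(b-Az).
\]
By Lemma \ref{l:abstract} with $V=H=H^s$, problem (b) has a unique solution for each $b\in L^2(L^1)$. For fixed $\nu_n$, the map $b\mapsto z\in H^1(H^s)$ is bounded and continuous. Also $z\le z_0\le1$.

\step{Step 3: The heat equation and the fixed point.}
Let $(Z,\Theta)$ range over the closed convex set
\[
\mathcal K=\{(Z,\Theta)\in L^2(Q)^2:\ \tfrac1n\le Z\le1,\ \ \bar\teta\le\Theta\le n\}.
\]
By Steps 1 and 2 and by \eqref{pl-work}, $h\in L^1(Q)$ depends continuously on $(Z,\Theta)$. By \eqref{h-low}, $(G+h)\wedge n$ takes values in $[-C_*n^2,n]$, so it also depends continuously on $(Z,\Theta)$ in $L^2(Q)$. Equation \eqref{heat-n} is linear, and $c_0\le\kappa(\Theta)\le c_1(1+n^\mu)$. Lemma \ref{l:abstract}, with $V=H^1$ and $H=L^2$, gives a unique solution $\teta$ of (c), which depends continuously on $(Z,\Theta)$.

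As $(Z,\Theta)$ ranges over $\mathcal K$, the function $z$ stays bounded in $H^1(H^s)$, and $\teta$ stays bounded in $L^2(H^1)\cap H^1((H^1)^*)$. We recall the Aubin--Lions--Simon lemma \cite[Cor.~4]{Si}, for Banach spaces $X\subset Y\subset Y_1$ with the first embedding compact:
\begin{itemize}
\item[-] a set bounded in $L^q(X)$, $1\le q<\infty$, with time derivatives bounded in $L^1(Y_1)$, is relatively compact in $L^q(Y)$;
\item[-] a set bounded in $L^\infty(X)$, with time derivatives bounded in $L^2(Y_1)$, is relatively compact in $C^0([0,T];Y)$.
\end{itemize}
Thus $(Z,\Theta)\mapsto(z\vee\frac1n,\ \bar\teta\vee(\teta\wedge n))$ maps $\mathcal K$ continuously into a compact subset of $\mathcal K$. By Schauder's theorem it has a fixed point, which gives a solution of Problem \ref{prob}.

\step{Step 4: Strict positivity.}
The function $y(t)=(C_*t+1/\teta_*)^{-1}$ satisfies $y\ge\bar\teta$, $y(0)\le\teta(0)$ and $\dot y=-C_*y^2$. Where $\teta<y$ we have $\Theta\le y$, and so $(G+h)\wedge n\ge\dot y$ by \eqref{h-low}. Testing \eqref{heat-n} by $(y-\teta)^+$ therefore gives $\frac{\mathrm d}{\mathrm dt}\|(y-\teta)^+\|_2^2\le0$. Hence $\teta\ge y\ge\bar\teta$.\qed

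\section{\bf A priori estimates}\label{s:4}
\noindent
For each $n$ we fix a solution of Problem \ref{prob}, and in this section we omit the index $n$. Take any $\alpha\in(\frac23,1)$ with $m:=\mu+\alpha>2$, and set
\[
\psi=\Theta^{\mu/2}\teta^{\alpha/2},\qquad J=\kappa(\Theta)^{1/2}\,\teta^{\alpha/2-1}\nabla\teta.
\]
Since $\bar\teta\le\Theta=\teta\wedge n$, the function $\psi$ is a Lipschitz function of $\teta$, and with constants independent of $n$
\begin{equation}\label{psi}
c\,\Theta^\mu\le\kappa(\Theta)\le C\Theta^\mu,\qquad\Theta^m\le\psi^2\le\teta^m,\qquad|\nabla\psi|\le C|J|.
\end{equation}
We shall use the following chain rule. If $\Phi\in C^2([\bar\teta,\infty))$ has bounded first and second derivatives and $\varphi$ is as in \eqref{tests}, then for $0\le t'\le t\le T$
\begin{equation}\label{chain}
\int_{t'}^t\langle\dot\teta,\Phi'(\teta)\varphi\rangle=\big[(\Phi(\teta),\varphi)\big]_{t'}^t-\int_{t'}^t(\Phi(\teta),\dot\varphi).
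\end{equation}
It follows by mollifying $\teta$ in time, because $H^1\subset L^6$ and multiplication by a function in $W^{1,d+\epsilon}$ is bounded on $H^1$.

\begin{proposition}\label{p:aprio}
There are $\zeta_*>0$ and $\delta\in(0,\frac13)$ such that, for all large $n$, we have $Z=z\ge\zeta_*$, the balance \eqref{bal-m} holds, and
\begin{subequations}
\begin{gather}
\|\teta\|_{L^\infty(L^1)}+\|\psi\|_{L^2(H^1)}+\|J\|_{L^2(Q)}\le C,\label{est1}\\
\|z\|_{L^\infty(H^s)}+\|\dot z\|_{L^2(Q)}+\nu_n\int_0^Ta(\dot z)+\|h\|_{L^1(Q)}\le C,\label{est2}\\
\|\kappa(\Theta)\nabla\teta\|_{L^{1+\delta}(Q)}+\|\hat\kappa(\Theta)\|_{L^{1+\delta}(Q)}\le C,\label{est3}\\
\|\kappa(\Theta)\nabla\log\teta\|_{L^{1+\alpha/\mu}(L^\ell)}\le C
\quad\text{for }\ell=1+\tfrac\alpha\mu\text{ and for each }\ell\in[1,\tfrac d{d-1}),\label{est4}
\end{gather}
\end{subequations}
with constants independent of $n$.
\end{proposition}

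\begin{proof}
Let $t_n\in(0,T]$ be the largest time such that $z\ge\frac1n$ on $\overline\Omega\times[0,t_n]$. We work on $[0,t_n]$, where $Z=z$, with constants independent of $n$ and $t_n$. Put
\[
X(t)=1+\int_0^t\|\psi\|_{H^1}^2\dd\tau<\infty.
\]
By \eqref{psi}, $\|\Theta\|_{L^m(Q_t)}\le X(t)^{1/m}$.

\step{Step 1: First a priori estimate.}
Lemma \ref{l:energy}, applied on $[0,t_n]$ with $\Theta$ and $\nu_n$, gives \eqref{bal-m}. Add \eqref{heat-n} tested by $1$ and integrated in time, and use $(G+h)\wedge n\le G+h$. The term $h$ cancels, and \eqref{vp-bound} gives
\begin{equation}\label{first}
\|\teta(t)\|_1+\calG(z(t))\le C+\calP(t)\le CX(t)^{1/m}.
\end{equation}
Note that $\calG$ is bounded from below.

\step{Step 2: Second a priori estimate.}
Test \eqref{heat-n} by $\teta^{\alpha-1}$. By \eqref{chain}, \eqref{h-low} and $\Theta\le\teta$,
\begin{equation}\label{second}
(1-\alpha)\int_{Q_t}|J|^2\le\frac1\alpha\int_\Omega\teta(t)^\alpha+C_*\int_{Q_t}\Theta^{1+\alpha}\le CX(t)^{(1+\alpha)/m},
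\end{equation}
where the last step uses H\"older's inequality and \eqref{first}. On at least half of $\Omega$ we have $\teta\le2\|\teta\|_1/|\Omega|$, hence $\psi^2\le C\|\teta\|_1^m$. Poincar\'e's inequality therefore gives
\[
\|\psi\|_{H^1}^2\le C\|J\|_2^2+C\|\teta\|_1^m.
\]
Integrating in time and inserting \eqref{first} and \eqref{second}, we arrive at
\[
X(t)\le CX(t)^{(1+\alpha)/m}+C\int_0^tX(\tau)\dd\tau.
\]
The exponent $(1+\alpha)/m$ is less than $1$ because $\mu>1$. Young's inequality and Gronwall's lemma give $X(t_n)\le C$.

\step{Step 3: The damage variable.}
By \eqref{first}, for $t\le t_n$ the function $z(t)$ lies in a set
\[
\{y\in H^s:\ 0\le y\le1,\ \calG(y)\le C\}
\]
that does not depend on $n$. This set is bounded in $H^s$. By Fatou's lemma and the weak lower semicontinuity of $a$, it is compact in $C^0(\overline\Omega)$. The continuous functional $y\mapsto\min y$ is positive on it by \eqref{P}, so it has a lower bound $\zeta_*>0$ there. If $t_n<T$, then $\min z(t_n)=\frac1n$. Hence $t_n=T$ for $n>1/\zeta_*$.

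This proves \eqref{est1} and the bound for $z$ in $L^\infty(H^s)$. By \eqref{bal-m} and \eqref{vp-bound} we have $\int_Qh\le C$. Together with \eqref{h-low}, this gives the rest of \eqref{est2}.

\step{Step 4: The fluxes.}
Let $\omega=\psi\teta^{1-\alpha}$, and define $\eps>0$ by $2(1-\alpha)+\eps(\frac m2+1-\alpha)=\frac23$. Since $\psi\le\teta^{m/2}$,
\[
\int_Q\omega^{2+\eps}\le\int_Q\psi^2\teta^{2/3}\le\int_0^T\|\psi\|_6^2\,\|\teta\|_1^{2/3}\dd t\le C.
\]
As $\kappa(\Theta)|\nabla\teta|\le C\omega|J|$ and $|\hat\kappa(\Theta)|\le C\Theta^{\mu+1}\le C\omega^2$, estimate \eqref{est3} follows for small $\delta>0$.

Similarly $\kappa(\Theta)|\nabla\log\teta|\le C\Theta^{(\mu-\alpha)/2}|J|\le C\psi^\lambda|J|$, with $\lambda=\frac{\mu-\alpha}m\in(0,1)$. Note that $\frac2{1+\lambda}=1+\frac\alpha\mu$. By H\"older's inequality, $\psi^\lambda|J|$ is bounded in $L^{1+\alpha/\mu}(L^\ell)$ whenever $\frac1\ell=\frac12+\frac\lambda q$ with $q\ge2$ and $H^1\subset L^q$. To obtain \eqref{est4}, take first $q=2$, and then $q=6$ if $d=3$ or $q$ large if $d=2$.
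\end{proof}

\section{\bf Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s:5}
\noindent
We restore the index $n$ and prove both theorems at once. Subsequences are not relabeled.

\topic{Step 0: compactness.}
Let $r=1+\delta$ and $r'=1+\frac1\delta>4$, so that $W^{1,r'}\subset C^0(\overline\Omega)$. Since $\kappa\ge c_0$, estimates \eqref{est1} and \eqref{est3} bound $\teta_n$ in $L^r(W^{1,r})$. By \eqref{heat-n}, \eqref{est2} and \eqref{est3}, $\dot\teta_n$ is bounded in $L^1((W^{1,r'})^*)$. The Aubin--Lions--Simon lemma gives $\teta_n\to\teta$ in $L^r(Q)$. The trace inequality $\|v\|_{L^r(\partial\Omega)}^r\le C\|v\|_r^{r-1}\|v\|_{W^{1,r}}$ then gives convergence in $L^r(\Sigma)$. Since $\Theta_n$ is bounded in $L^m(Q)$ with $m>2$, we may assume
\begin{equation}\label{cv-t}
\begin{gathered}
\teta_n\to\teta\ \text{ a.e.\ in }Q\text{ and a.e.\ on }\Sigma,\qquad
\teta_n(t)\to\teta(t)\ \text{ in }L^1\text{ for a.a.\ }t,\\
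\nabla\teta_n\weakto\nabla\teta\ \text{ in }L^r(Q),\qquad\Theta_n\to\teta\ \text{ in }L^2(Q).
\end{gathered}
\end{equation}
Likewise, \eqref{est2} gives
\begin{equation}\label{cv-z}
z_n\to z\ \text{ in }C^0(\overline Q),\qquad\dot z_n\weakto\dot z\ \text{ in }L^2(Q),\qquad z_n(t)\weakto z(t)\ \text{ in }H^s\text{ for all }t.
\end{equation}
Properties (1), (2) and \eqref{reg-z} follow, as does $\teta\in L^\infty(L^1)$. Since $\psi_n\to\teta^{m/2}$ a.e., we have $\teta^{m/2}\in L^2(H^1)$. As $\teta\ge\bar\teta$ and $m>2$, this gives \eqref{reg-t}. Moreover $|\log\teta_n|^q\le C_q\teta_n$, so for every $q<\infty$ we have $\log\teta\in L^\infty(L^q)$ and $\log\teta_n\to\log\teta$ in $L^q(Q)$.

Next we claim that
\begin{equation}\label{cv-flux}
\begin{aligned}
\kappa(\Theta_n)\nabla\teta_n&\weakto\kappa(\teta)\nabla\teta&&\text{in }L^r(Q),\\
\kappa(\Theta_n)\nabla\log\teta_n&\weakto\kappa(\teta)\nabla\log\teta&&\text{in the spaces of \eqref{est4}},\\
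\kappa(\Theta_n)^{1/2}\nabla\log\teta_n&\weakto\kappa(\teta)^{1/2}\nabla\log\teta&&\text{in }L^2(Q).
\end{aligned}
\end{equation}
The three sequences are bounded in these spaces, the last because it equals $\teta_n^{-\alpha/2}J_n$. Each has the form $k_n\nabla\teta_n$ with $k_n\to k$ a.e. By Egorov's theorem, $Q$ is exhausted up to a null set by sets on which $k$ is bounded and $k_n\to k$ uniformly. On these sets $k_n\nabla\teta_n\weakto k\nabla\teta$, which identifies the limits.

Since $\alpha$ can be taken arbitrarily close to $1$, we obtain the integrability statements in (3). Those in (4) follow from \eqref{cv-flux}, \eqref{est3} and Fatou's lemma.

\topic{Step 1: the momentum balance and the plastic flow rule.}
We have $(z_n,\Theta_n)\to(z,\teta)$ in $L^2(Q)$. By Lemma \ref{l:vp}, $(u_n,e_n,p_n,\sigma_n)$ converges as in \eqref{vp-conv} to the solution of \eqref{mech} and \eqref{plastic} associated with $(z,\teta)$. Moreover $b_n\to b$ in $L^2(L^1)$.

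\topic{Step 2: the damage flow rule.}
If $\nu>0$, then $\nu_n=\nu$ is fixed. By Step 2 of Section \ref{s:3}, $z_n\to z$ in $H^1(H^s)$ and $z$ satisfies \eqref{KKT}. Lemma \ref{l:energy} gives \eqref{bal-m}.

Now let $\nu=0$. For fixed $\zeta\in H^s_-$, estimate \eqref{est2} shows that $\nu_na(\dot z_n,\zeta)\to0$ in $L^2(0,T)$. The other terms of \eqref{KKT1} converge weakly in $L^2(0,T)$. Since $H^s_-$ is separable, the limit satisfies \eqref{KKT1}.

We show next that $\Delta(t)\ge0$ for every $t\in(0,T]$. For $\eta,\tau\in(0,t)$ let
\[
\zeta_\eta(\tau)=\frac{z((\tau+\eta)\wedge t)-z(\tau)}\eta\in H^s_-.
\]
Use $\zeta_\eta(\tau)$ in \eqref{KKT1} at time $\tau$, apply the inequality $a(y,y'-y)\le\frac12a(y')-\frac12a(y)$, and integrate over $(0,t)$. The result is
\begin{equation}\label{quot}
\int_{Q_t}(b-\dot z)\zeta_\eta\le\tfrac12a(z(t))-\frac1{2\eta}\int_0^\eta a(z(\tau))\dd\tau.
\end{equation}
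Let $\eta\downarrow0$. The function $\zeta_\eta$ is a time average of $\dot z\,\mathbf 1_{(0,t)}$. So it converges to $\dot z$ in $L^2(Q_t)$, which handles all terms on the left except the one containing $\bbC'(z)e:e$. For a.a.\ $x$ we also have $\zeta_\eta(x,\cdot)\to\dot z(x,\cdot)$ in $L^1(0,t)$, with $\int_0^t|\zeta_\eta|\dd\tau\le1$. Hence $\int_0^t\zeta_\eta\,\bbC'(z)e:e\dd\tau$ converges for a.a.\ $x$. It is dominated by $C\sup_\tau|e|^2$, which is in $L^1(\Omega)$ by \eqref{maximal}. On the right, $z(\tau)\weakto z_0$ in $H^s$ gives $\liminf_{\tau\downarrow0}a(z(\tau))\ge a(z_0)$. In the limit, \eqref{quot} yields $\Delta(t)\ge0$.

The left-hand side of \eqref{defect} vanishes for the $n$-th solution, and equals $\Delta(t)$ for the limit. By Step 1, \eqref{pl-work}, \eqref{cv-t} and \eqref{cv-z}, all its terms converge, except possibly $a(z_n(t))$ and those quadratic in $\dot z_n$. Subtracting, and using the weak convergences in \eqref{cv-z}, we get
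\[
\int_{Q_t}|\dot z_n-\dot z|^2+\nu_n\int_0^ta(\dot z_n)+\tfrac12a\big(z_n(t)-z(t)\big)\longrightarrow-\Delta(t)\le0.
\]
Therefore $\Delta(t)=0$, which is \eqref{bal-m}. Taking $t=T$, we also find $\dot z_n\to\dot z$ in $L^2(Q)$ and $\nu_n\int_0^Ta(\dot z_n)\to0$.

\topic{Step 3: the heat equation and the total energy balance.}
For every $\nu\ge0$, Steps 1 and 2 and \eqref{pl-work} give $h_n\to h$ in $L^1(Q)$. Hence
\begin{equation}\label{cv-h}
(G+h_n)\wedge n\to G+h\quad\text{in }L^1(Q).
\end{equation}
Integrate \eqref{heat-n} over $(0,t)$ and let $n\to\infty$. For a.a.\ $t$ and all $\varphi\in W^{1,r'}$ we obtain
\[
(\teta(t)-\teta_0,\varphi)=\int_0^t\Big((G+h,\varphi)-(\kappa(\teta)\nabla\teta,\nabla\varphi)+\int_{\partial\Omega}g\varphi\Big)\dd\tau.
\]
The integrand defines an element of $L^1((W^{1,r'})^*)$, which proves (4). Taking $\varphi=1$ and adding \eqref{bal-m} gives \eqref{bal-t}, which completes (5).

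\topic{Step 4: the entropy inequality.}
Let $\varphi$ be as in \eqref{tests}, and test \eqref{heat-n} by $\varphi/\teta_n$. By \eqref{chain} we obtain \eqref{entropy} as an equality, with $\teta_n$, $\kappa(\Theta_n)$, $(G+h_n)\wedge n$ and $g\wedge n$ in place of $\teta$, $\kappa(\teta)$, $G+h$ and $g$.

Take $t'$ and $t$ among the times at which $\teta_n$ converges to $\teta$ in $L^1$. These include $0$, with limit $\teta_0$. The left-hand side converges by Step 0, since the exponent conjugate to $d+\epsilon$ is less than $\frac d{d-1}$. On the right, the source terms converge by \eqref{cv-t}, \eqref{cv-h} and dominated convergence, because $\varphi/\teta_n$ is uniformly bounded. The remaining term is lower semicontinuous under the last convergence in \eqref{cv-flux}, because $\varphi\ge0$. This proves \eqref{entropy} and completes (3).

\smallskip
For $\nu>0$ we have verified every requirement of a weak energy solution. For $\nu=0$ only the plastic variational inequality remains, and it holds because \eqref{plastic} implies $\sigma_\dev-\dot p\in K(x,z,\teta)$ a.e.\ in $Q$. Theorems \ref{thm1} and \ref{thm2} are proved.\qed

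\end{document}
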